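\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE {\bf Classification of Nonlinear Equations Whose Periodic Solutions Obey Linear Superposition}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4in}
\begin{center}
{\Large {\bf Abstract}}
\end{center}

We give a necessary and sufficient condition for the linear superposition of equally spaced periodic waves to work in a scalar equation with arbitrary analytic nonlinearity and arbitrary dispersion. The waves are assumed to tend, at long periods, to an even solitary wave with an exponential or algebraic tail. There are exactly three families of such equations. They include logarithmic, exponential and square root nonlinearities, and we construct their periodic solutions. For a quadratic nonlinearity, only the Korteweg-de Vries (KdV), intermediate long wave (ILW) and Benjamin-Ono (BO) equations qualify. The appearance of elliptic functions, or of their trigonometric limits, is proved rather than assumed.

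\section{Introduction}

Copies of a cnoidal wave, shifted by equal fractions of the period, add up to a solution of the KdV equation with a different velocity \cite{ks}. Cooper, Khare and Sukhatme \cite{cks} established this superposition principle for the Kadomtsev-Petviashvili (KP), nonlinear Schr\"odinger (NLS), $\lambda\phi^4$, sine-Gordon and Boussinesq equations, and asked for further systems in which it works. The sums are known waves with a new modulus \cite{rks}. The procedure was later applied to other equations reducible to $(u')^2=$ quartic polynomial \cite{ssn}, and sums of $\dn$ and $\cn$ were found to solve many models \cite{sax}. A related and older observation is that some periodic waves are exact sums of infinitely many solitary waves. This is known for the Toda lattice and the KdV, modified KdV and Boussinesq equations \cite{toda,whit}, and for the nonlocal BO and ILW equations \cite{miloh}. Poisson summation is a standard tool in this connection \cite{asb}.

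These results are verified one equation at a time, starting from an explicit solution. As far as we know, no converse is available for general dispersion. In this article we treat the nonlinearity, the dispersion and the wave all as unknowns, and find every combination for which superposition works near a solitary wave. The result is stated in Sec.~2. The periodic solutions are constructed in Sec.~3, and the equations are displayed in Sec.~4. In Sec.~5 we prove that there are no others, and in Sec.~6 we apply this to familiar models.

\section{The General Dispersive Equation}

Consider $u_t+[f(u)-Lu]_x=0$, where $L$ multiplies $e^{ikx}$ by a continuous, real, even function $M(k)$. The function $f$ is real analytic on an open interval containing $0$ and the values of $u$, and is not affine. A wave of velocity $c$ satisfies
\be\label{tw}
f(u)=Lu+cu+B~,
\ee
where $B$ is a constant and $x$ now denotes the moving coordinate. The equation is understood in terms of Fourier transforms or Fourier coefficients. By shifting $c$ and $B$ we may take $f(0)=f'(0)=0$. For $M=k^2$ and quadratic $f$, eq.~(\ref{tw}) describes KP and Boussinesq waves. For $M=k^2$ and cubic $f$ it describes, after rescaling, the real NLS envelope, the $\lambda\phi^4$ field, and $\sin(\phi/2)$ in sine-Gordon theory.

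By a solitary wave we mean an even $C^2$ solution $s(x)$ of eq.~(\ref{tw}), with $c=c_0$ and $B=0$, which tends to zero at infinity and has the tail
\be\label{tail}
s''(x)\sim C_0\,x^{-\nu}e^{-\kappa x}\quad(x\to\infty)~,\qquad C_0\ne0~,
\ee
where either $\kappa>0$, or $\kappa=0$ and $\nu>3$. Thus $s$ is integrable. Being even, $s$ is a function of
\be
y=\cosh\kappa x\quad(\kappa>0)~,\qquad y=x^2\quad(\kappa=0)~.
\ee
We write $g=f(s)$ and
\be
S_T(x)=\sum_{n=-\infty}^\infty s(x-nT)~,\qquad G_T(x)=\sum_{n=-\infty}^\infty g(x-nT)~.
\ee
In what follows, each periodic solution has its own constants $c$ and $B$.

\medskip
\noindent{\bf Theorem.} {\it For a solitary wave $s$, the following are equivalent.

{\rm (a)} For all large $T$ there are $C^1$ solutions $u_T$ of period $T$ which obey two-point superposition,
$$u_{2T}(x)+u_{2T}(x+T)=u_T(x)+{\rm const}~,$$
and which tend to $s$ in the sense that $u_T(0)\to s(0)$ and $\int_{-T/2}^{T/2}|u_T'-s'|\,dx\to0$.

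{\rm (b)} There are constants $b_T\to0$ such that $u_T=b_T+S_T$ is a solution for all large $T$.

{\rm (c)} There are real constants $A\neq0,\beta,\lambda,\mu$ and a real monic cubic $P$, without zeros in $y\ge y(0)$, such that
\be\label{main}
\frac{ds}{dy}=-A\,\frac{y+\beta}{P(y)}~,\qquad (y+\beta)f'(s)=\lambda s+\mu~,
\ee
and at least one of the following holds:}
$$
\mbox{I. } P=(y-y_0)^2(y+\beta)~;\qquad \mbox{II. }\lambda=0~;\qquad \mbox{III. }\kappa>0\mbox{ and }P=y^3~.
$$

Note that (b) gives the $p$-point principle of ref.~\cite{cks} for every $p$, since
\be
\sum_{i=1}^p u_{pT}\big(x+(i-1)T\big)=u_T(x)+{\rm const}~.
\ee
As $s'$ is integrable, (b) implies (a). Conversely, assume (a) and let $k$ be a multiple of $2\pi/T$. The integral of $u_T'e^{-ikx}$ over a period does not change when $T$ is doubled. Repeated doubling shows that it equals the Fourier transform of $s'$ at $k$. Hence $u_T'=S_T'$, which gives (b).

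The dispersion can now be eliminated. The Fourier coefficients of $S_T$ and $G_T$ are $\hat s(k)/T$ and $\hat g(k)/T$, and $\hat g=(M+c_0)\hat s$. Therefore $b_T+S_T$ is a solution with velocity $c_0+\Delta$ exactly when
\be\label{id}
f(b_T+S_T)=G_T+\Delta S_T+{\rm const}~.
\ee
This identity takes the place of the cyclic identities used in refs.~\cite{ks,cks}.

\section{Periodic Solutions by Linear Superposition}

We first show that (c) implies (b). The periodic solution is obtained from the solitary wave by replacing $y$ with a suitable periodic function $w$. Define $\chi(x)$ by
\be
\frac1{\chi(x)-y(0)}=\sum_{n=-\infty}^\infty\frac1{y(x-nT)-y(0)}~.
\ee
For $\kappa>0$ this is an even elliptic function of order two, with periods $T$ and $2\pi i/\kappa$. For $\kappa=0$ it is $(T/\pi)^2\sin^2(\pi x/T)$. In both cases a finite value of $\chi$ determines $x$ up to sign and periods. Also, $\chi$ is a meromorphic function of $y$ which tends to $y$ uniformly on compact sets as $T\to\infty$. We put
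\be\label{w}
w=\frac{\gamma_0+\gamma_1\chi}{1+\gamma_2\chi}~,
\ee
and require $y(1+\gamma_2\chi)-\gamma_0-\gamma_1\chi$ to vanish at the roots of $P$, counted with multiplicity. These are three linear equations. At $T=\infty$ they are nonsingular, because $1,y,y^2$ are independent modulo $P$. For large $T$ they therefore have a unique solution, which is real and tends to $(0,1,0)$. Thus $w-y$ is divisible by $P$ near each root. Moreover, $w$ equals a root $y_i$ only at the points where $y(x)=y_i$ and at their translates.

In all three cases the differentials
\be
ds=-A\,\frac{y+\beta}{P}\,dy~,\qquad dg=-A\,\frac{\lambda s+\mu}{P}\,dy
\ee
are rational, and are regular away from the roots of $P$, including at $y=\infty$. We claim that, for a suitable constant $\Delta$,
\be\label{reg}
s(w)-s(y)\quad\mbox{and}\quad g(w)-g(y)-\Delta s(y)
\ee
are regular at every root. At a root of multiplicity $e$ one has
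$$w-y_i=(y-y_i)\,[1+O((y-y_i)^{e-1})]~,$$
with a nonvanishing bracket. Replacing $y$ by $w$ thus changes $\log(y-y_i)$ and the poles of order less than $e$ by regular terms. This proves the claim for $s$. It also proves it for $g$ in Case II, with $\Delta=0$, and at the root $-\beta$ in Case I when $-\beta\neq y_0$.

At $y_0$ in Case I, the pole of $g$ has order at most $e$. Hence $g(w)-g(y)$ has at most a simple pole, which is cancelled by a multiple of $s=A/(y-y_0)$.

In Case III the shift $x\to x+i\pi/\kappa$ reverses the sign of $y$. The function $-w(x+i\pi/\kappa)$ is even and elliptic of order two, so it is a M\"obius function of $w$. Near $y=0$ it equals $w+O(w^3)$, so it is $w$ itself. Thus $w=y+w_3y^3+O(y^5)$, and
$$g(w)-g(y)=-A\lambda w_3\,s+O(1)~.$$
This proves the claim.

It follows that the $x$ derivatives of $s(w)-S_T$ and $g(w)-G_T-\Delta S_T$ are entire functions. For $\kappa>0$ they are odd and doubly periodic. For $\kappa=0$ they are periodic and tend to zero as ${\rm Im}\,x\to\pm\infty$. By Liouville's theorem they vanish.

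Finally, for real $x$ the values of $\chi$ lie in the arc $[y(0),\infty]$ of the real projective line. For large $T$ the values of $w$ lie in a slightly larger arc, on which $g=f(s)$ still holds by analyticity. This proves eq.~(\ref{id}), and the periodic solution is
\be\label{sol}
u_T(x)=s\big(w(x)\big)=b_T+\sum_n s(x-nT)~,
\ee
where $s(w)$ means $s$, as a function of $y$, evaluated at $w$. Setting $x=0$ shows that $b_T\to0$.

\section{The Three Families of Equations}

A pair $(f,s)$ satisfying (c) determines its dispersion through $M+c_0=\hat g/\hat s$. It gives an equation of our class whenever this ratio is continuous. In the examples we do not insist on $f'(0)=0$. For $0<h<\pi/\kappa$ we use the standard transform
\be\label{ft}
\varphi_h(x)=\frac{\kappa\sin\kappa h}{\cosh\kappa x+\cos\kappa h}~,\qquad
\hat\varphi_h(k)=\frac{2\pi\sinh hk}{\sinh(\pi k/\kappa)}~.
\ee

\subsection{Case I: Polynomial and Logarithmic Nonlinearities}

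Here eq.~(\ref{main}) gives
\be\label{I}
s=\frac A{y-y_0}~,\qquad f'(u)=\frac{u(\lambda u+\mu)}{A+(y_0+\beta)u}~.
\ee
Take $s=\varphi_h$ and $0\le h'<h$. Differentiating or integrating eq.~(\ref{ft}) in $h$, and differentiating it twice in $x$, one finds the following values of $\hat g/\hat s$:
\be\label{table}
\begin{array}{lcl}
f=u^2 &:& k\coth hk-\kappa\cot\kappa h~,\\[3pt]
f=2u^3+3\kappa\cot(\kappa h)\,u^2 &:& k^2+\kappa^2~,\\[3pt]
f=\log(1+\gamma u) &:& (\cosh hk-\cosh h'k)/(k\sinh hk)~,
\end{array}
\ee
where $\gamma=(\cos\kappa h'-\cos\kappa h)/(\kappa\sin\kappa h)$. The first line may be combined linearly with either of the other two. For example, superposition works for
\be\label{exI}
f=\alpha_1u^2+\alpha_2\log(1+\gamma u)~,\qquad
M=\alpha_1k\coth hk+\alpha_2\frac{\cosh hk-\cosh h'k}{k\sinh hk}~.
\ee
The condition $w=y$ at $y=-\beta$ and the pole of $g(w)-g(y)$ at $y_0$ give
\be
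b_T=-\sum_{n\ne0}s(x_1-nT)~,\qquad \Delta=2\alpha_1\Big[b_T+\sum_{n\ne0}s(x_0-nT)\Big]~,
\ee
with $x_0=i(\pi/\kappa-h)$ and $x_1=i(\pi/\kappa-h')$. For $\alpha_2=0$ this is the ILW equation. For $\alpha_1=0$ it corresponds to the ILW equation with discrete Laplacian studied in ref.~\cite{st}.

The $\dn^2$ and $\dn$ sums of ref.~\cite{cks} are the cases $y_0=-1$ with $f\propto u^2$ and $y_0=0$ with $f\propto u^3$. The choice $y_0=-1$ with cubic $f$ gives the known $\dn^2$ waves of the modified Kawahara equation \cite{acn}. For polynomial $f$ the period need not be large. Indeed, if $b_T$ is chosen so that $u_T-s$ vanishes at $y_0$, then $f(u_T)-f(s)$ has at most a simple pole in $y$ there. Liouville's theorem then gives eq.~(\ref{id}) whenever different translates of $s$ have no common pole.

\subsection{Case II: Superposition Without Change of Velocity}

For $\lambda=0$ we have $f'(s)=\mu/(y+\beta)$ and $f''(s)=\mu P/[A(y+\beta)^3]$. Hence
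\be\label{II}
f''=\mbox{polynomial of degree at most 3 in } f'~.
\ee
This includes $e^u$, $\log\cosh u$ and $\sqrt{1+u}$. As an illustration with three distinct roots, take $0\le h_1<h_2<h_3<\pi/\kappa$ and two independent real vectors $r_i$, $r_i'$, each with sum zero and with $r_1,r_2>0$. The formulas
\be
s=\sum_{i=1}^3r_i\log(y+\cos\kappa h_i)~,\qquad f(s)=\sum_{i=1}^3r_i'\log(y+\cos\kappa h_i)
\ee
define $f$, since $ds/dy<0$. Integrating eq.~(\ref{ft}) in $h$ gives
\be\label{exII}
M(k)=\frac{\sum_ir_i'\cosh h_ik}{\sum_ir_i\cosh h_ik}~,\qquad c_0=0~.
\ee
Since $\Delta=0$, all the superposed waves have the velocity of the solitary wave.

\subsection{Case III: Square Root Nonlinearity}

We scale $A$ and $\kappa$ to unity and take $\beta\ne0$, because $\beta=0$ belongs to Case I. With $\sigma=\sech x$,
\be\label{III}
s=\sigma+\frac\beta2\sigma^2~,\quad
g=\frac\mu2\sigma^2+\frac\lambda3\sigma^3+\frac{\lambda\beta}8\sigma^4~,\quad
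f'(u)=\frac{\lambda u+\mu}\beta\Big[1-\frac1{\sqrt{1+2\beta u}}\Big]~.
\ee
Using eq.~(\ref{table}), $\sigma''=\sigma-2\sigma^3$ and $(\sigma^2)''=4\sigma^2-6\sigma^4$, we obtain
\be\label{exIII}
M+c_0=\frac{24\mu\Lambda+\lambda\,[8(1+k^2)+\beta\Lambda(4+k^2)]}{24(2+\beta\Lambda)}~,\qquad \Lambda\equiv k\coth\frac{\pi k}2~,
\ee
which is smooth for every $\beta>0$. Up to the constant $b_T$, the sum $S_T$ is
\be
u_T=D+\frac\beta2D^2~,\quad D=\alpha\dn(\alpha x,m)~,\quad \alpha=\frac{2K(1-m)}\pi~,\quad T=\frac{2K(m)}\alpha~,
\ee
where $K$ is the complete elliptic integral and $D=1/w$. The velocity shift is $\Delta=\lambda[\alpha^2(2-m)-1]/6$, which vanishes as $m\to1$.

We have not found eq.~(\ref{exI}) with $\alpha_1\alpha_2\neq0$, the general eq.~(\ref{exII}), or eq.~(\ref{exIII}) in the literature.

\section{Completeness of the List}

We now assume (b) and prove (c), by studying how distant copies of $s$ perturb the central one.

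\subsection{The Leading Interaction}

Put $\tilde R(x)=\sum_{n\ne0}[s(x-nT)-s(nT)]$, and define $\tilde G$ in the same way from $g$. Identity (\ref{id}) becomes
\be\label{loc}
f(s+R)-f(s)=\Delta s+Q~,\qquad R=r+\tilde R~,\quad Q=q+\tilde G+\Delta\tilde R~,
\ee
with constants $r,q,\Delta$ depending on $T$. As $T\to\infty$ we have $r,\tilde R,\tilde G\to0$. Evaluation at two points where $s$ has different values shows that $q,\Delta\to0$ as well.

By eq.~(\ref{tail}), $s''$ has constant sign for large $x$, and $g''=o(s'')$. Also $s''(nT\pm x)/s''(nT)\to e^{\mp\kappa x}$, uniformly for $n\ge1$ and bounded $x$. After division by $\sum_{n\ne0}s''(nT)$, the functions $\tilde R''$ and $\tilde G''$ thus tend to $\cosh\kappa x$ and $0$. Integrating twice, we find nonzero numbers $e_T\to0$ with
\be\label{lim}
\tilde R/e_T\to y-y(0)~,\qquad \tilde G/e_T\to0~.
\ee

If $f=\alpha u^2$, a change of $b_T$ in eq.~(\ref{id}) alters only $\Delta$ and the constant, so we may set $r=0$. Evaluation at two points shows that $q/e_T$ and $\Delta/e_T$ converge. In the limit, $(y-y(0))s$ is a linear combination of $s$ and $1$. Hence $s=A/(y-y_0)$, which is Case I with $\beta=-y_0$ and $\lambda=0$.

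From now on $f$ is not quadratic, so that $f'(s)$, $s$ and $1$ are linearly independent. Choose three points $x_i$ at which their determinant is nonzero, and apply the implicit function theorem to eq.~(\ref{loc}). It follows that $r,q,\Delta$ are fixed analytic functions of the six numbers $\tilde R(x_i),\tilde G(x_i)$, vanishing when these vanish. Dividing eq.~(\ref{loc}) by $e_T$ and taking the limit gives
\be\label{E1}
Yf'(s)=\lambda s+\mu~,\qquad Y\equiv y+\beta~,\qquad(\lambda,\mu)\ne(0,0)~.
\ee

Thus $Y=\Phi(s)$ for large $x$, where $\Phi(u)=(\lambda u+\mu)/f'(u)$ is meromorphic. It must have a pole at $0$, of some order $n$, and $s^ny$ then has a nonzero limit. Eq.~(\ref{tail}) forces $n=1$. Therefore $s$ is an analytic function of $\xi\equiv1/Y$ near $\xi=0$, with $s=A\xi+\cdots$ and $A\ne0$.

The relation $Y=\Phi(s)$ holds for all $x>0$. To see this, suppose it holds on $(x_*,\infty)$ with $x_*>0$. By continuity $\Phi'(s)s'=Y'\neq0$ at $x_*$, so $s'(x_*)\ne0$. Then $f'(s)\neq0$ in a punctured neighborhood of $x_*$, and eq.~(\ref{E1}) continues the relation past $x_*$. In particular $\Phi'(s)\neq0$ and $s$ is analytic for $x>0$.

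\subsection{Higher Orders}

For $\kappa>0$ we now have a convergent expansion $s=\sum_{j\ge1}a_je^{-j\kappa x}$ at large $x$, with $a_1=2A$. Putting $\ep=2e^{-\kappa T}$,
\be
\tilde R=\sum_{j\ge1}2a_j(\cosh j\kappa x-1)\frac{\ep^j}{2^j-\ep^j}~.
\ee
For $\kappa=0$ we have $s=\sum_{j\geq1} a_jx^{-2j}$ with $a_1=A$. Putting $\ep=T^{-2}$,
\be
\tilde R=\sum_{i,j\ge1}2a_j\binom{2i+2j-1}{2i}\zeta(2i+2j)\,y^i\ep^{i+j}~,
\ee
where $\zeta$ is Riemann's function. The same formulas hold for $\tilde G$, with no $j=1$ term. Hence $R,Q,\Delta$ are power series in $\ep$ with coefficients $R_j,Q_j,\Delta_j$, where $R_j$ and $Q_j$ are polynomials in $y$. They have the following properties.
\begin{itemize}
\item For $\kappa>0$ the series start at $j=1$. Both $R_j$ and $Q_j$ have degree at most $j$, and the coefficient of $y^j$ in $R_j$ is $a_j$. Also $R_1=a_1Y$ and $\Delta_1=a_1\lambda$.
\item For $\kappa=0$ the series start at $j=2$. Here $\deg R_j=j-1$ and $\deg Q_j\le j-2$, and $R_2$ is a multiple of $Y$.
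\end{itemize}
The first coefficients are identified by comparison with eq.~(\ref{E1}). We denote by $E_j$ the coefficient of $\ep^j$ in
\be\label{form}
\sum_{i\ge1}f^{(i)}(s)\frac{R^i}{i!}=\Delta s+Q~.
\ee
Solving $E_i$ (or $E_{2i}$ if $\kappa=0$) for the highest derivative, we find by induction that
\be\label{der}
f^{(i)}(s)\in\mathbb R[Y,Y^{-1}]+\mathbb R[Y,Y^{-1}]\,s\qquad(i\ge1)~.
\ee

We show next that either Case II holds or $s$ is a rational function of $y$. For Case II it suffices that $\lambda=0$ and that $Y^3f''(s)$ be a polynomial of degree at most 3. Indeed, eq.~(\ref{E1}) then gives $ds/dy=-\mu Y/[Y^3f''(s)]$, and $s\sim A/y$ fixes the leading coefficient. Since $Yf'(s)=\mu\ne0$ and $s$ is bounded, neither $Y$ nor $P$ vanishes for $y\geq y(0)$.

\subsection{Algebraic Tails}

Let $\kappa=0$. The equation $E_3$ reads
\be\label{E3}
(\lambda R_3-\Delta_3Y)\,s=YQ_3-\mu R_3~.
\ee
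Since $\deg R_3=2$, the function $s$ is rational if $\lambda\ne0$. If $\lambda=0$, then $E_4$ and $E_5$ are
\be
\tfrac12f''R_2^2+\mu R_4/Y=\Delta_4s+Q_4~,\qquad f''R_2R_3+\mu R_5/Y=\Delta_5s+Q_5~.
\ee
Eliminating $f''$ shows that $(2\Delta_4R_3-\Delta_5R_2)s$ is rational. So $s$ is rational if $\Delta_4\ne0$. If $\Delta_4=0$, the first equation gives Case II.

\subsection{Exponential Tails}

Let $\kappa>0$. The equation $E_2$ reads
\be\label{E2}
\tfrac12a_1^2Y^2f''(s)+R_2f'(s)=\Delta_2s+Q_2~,
\ee
and gives Case II if $\lambda=\Delta_2=0$. Otherwise, put $d=1$ if $\lambda\ne0$, and $d=2$ if $\lambda=0\neq\Delta_2$. Define $Z(\rho)$ near $\rho=0$ by $Z(s(x))=e^{-\kappa x}$.

The smoothness of the crest enters through the following fact: {\it the functions $(Z^d)'$, $Z^d$, $f'$ and $1$ of $\rho$ are linearly independent.} A linear relation between them would give
$$-k_1d\kappa\,e^{-d\kappa x}+s'(x)\,[k_2e^{-d\kappa x}+k_3f'(s)+k_4]=0$$
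for large $x$, and by analyticity for all $x>0$. Since $s'(0)=0$, we get $k_1=0$. The bracket then vanishes, and its derivative at $x=0$ gives $k_2=0$. Finally $k_3=k_4=0$, because $f'$ is not constant.

Now substitute $\ep=\xi\eta$ in eq.~(\ref{form}). By the degree bounds, $R$ and $Q$ become formal series in $\eta$ whose coefficients are polynomials in $\xi$. We have $R=a_1\eta+\cdots$, and $R=\sum a_j\eta^j$ at $\xi=0$. We can therefore use $\rho=R$ as the formal variable, with $\eta=Z(\rho)+O(\xi)$. This gives
\be\label{UV}
f(s+\rho)-f(s)=U+Vs~,\qquad V=\Delta_d\,\xi^dZ^d+O(\xi^{d+1})~,
\ee
where $U,V\in\mathbb R[\xi][[\rho]]$. Since $s=A\xi+\cdots$, we have $U=f(\rho)+A\xi f'(\rho)+O(\xi^2)$. Applying $d/ds-\partial/\partial\rho$ to eq.~(\ref{UV}), and writing $\tau=d\xi/ds$, we get
\be\label{comp}
\tau\,(U_\xi+V_\xi s)+V-U_\rho-V_\rho s+f'(s)=0~.
\ee

We shall turn each coefficient of $\rho^j$ in eq.~(\ref{comp}) into an equation of degree at most two for $s$ over $\mathbb R(\xi)$. Suppose that $s$ is not rational. Then all these equations are proportional, since two independent ones would yield a linear equation for $s$. Let $W_2$ and $W_1$ be the series in $\rho$ that multiply the quadratic and the linear term. All $2\times2$ minors formed from their coefficients vanish. Consequently, {\it the leading terms at $\xi=0$ of any two $\mathbb R(\xi)$-linear combinations of $W_1$ and $W_2$ are linearly dependent functions of $\rho$.}

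For $d=1$, use $\ell=\lambda s+\mu$ in place of $s$, and write $U+Vs=\bar U+\bar V\ell$. Then $\bar U=f(\rho)+O(\xi)$ and $\bar V=a_1\xi Z+O(\xi^2)$. From $f'=\xi\ell$ we have $f''=\lambda\xi+\ell\tau$. The $\rho^2$ term of eq.~(\ref{UV}) thus gives $\ell\tau=\tau_0+\tau_1\ell$, with polynomials $\tau_0,\tau_1$ in $\xi$ and $\tau_1(0)=0$. Multiplying eq.~(\ref{comp}) by $\ell$, we find
\begin{align}
W_2&=\tau_1\bar V_\xi-\bar V_\rho+\xi=\xi\,[a_1\tau_1'(0)Z-a_1Z'+1]+O(\xi^2)~,\nonumber\\
W_1&=\tau_0\bar V_\xi+\tau_1\bar U_\xi+\lambda\bar V-\bar U_\rho=a_1\tau_0(0)Z-f'(\rho)+O(\xi)~.
\end{align}
The two leading terms are independent, which is a contradiction.

For $d=2$ we have $\tau=f''/\mu=\tau_0+\tau_1s$, where $\tau_1=2\Delta_2\xi^2/(\mu a_1^2)+O(\xi^3)$. Hence $W_2=\tau_1V_\xi$ and $W_1=\tau_0V_\xi+\tau_1U_\xi-V_\rho$. Two combinations of these are
\be
V_\xi=2\Delta_2\xi Z^2+O(\xi^2)~,\qquad
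\tau_1U_\xi-V_\rho=\Delta_2\xi^2\Big[\frac{2A}{\mu a_1^2}f'(\rho)-(Z^2)'\Big]+O(\xi^3)~.
\ee
Again the leading terms are independent. Thus $s$ is rational in both cases.

\subsection{Rational Profiles}

It remains to treat rational $s$, for either kind of tail. The derivatives $f^{(i)}(s)$ are then rational functions of $\xi$.

We claim that $ds/d\xi$ has no zero in the complex plane. It is nonzero at $\xi=0$. At any other zero we could write $s-s_0=\theta^e$, with $\theta$ a local coordinate and $e\ge2$. By eq.~(\ref{der}), all derivatives of $f'$ with respect to $s$ are finite there. The Taylor series of $f'$ in $\theta$ thus contains only powers of $\theta^e$. The same is then true of $\xi=f'/(\lambda s+\mu)$, which is impossible for a local coordinate.

If $s$ has no pole at finite $\xi$, it follows that $s=A\xi$. Otherwise, let $s$ have $N$ distinct finite poles of total order $n$. Then $ds/d\xi$ is the reciprocal of a polynomial of degree $n+N$. So $s$ has a finite value $s_\infty$ at $\xi=\infty$, and takes it with multiplicity $n+N-1$. This cannot exceed the degree $n$, whence $N=1$ and
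\be
s=s_\infty+Cv^n~,\qquad v=\frac Yz~,\quad z\equiv y-y_0~,\quad\delta\equiv y_0+\beta\ne0~.
\ee
Both $s=A\xi$ and $n=1$ give Case I. Here $y_0<y(0)$ because $s$ is bounded. Also $-\beta<y(0)$, since otherwise $\lambda s+\mu$ would vanish at $Y=0$ and $f$ would be quadratic.

Let $n\ge2$, and define the formal series
$$v_\ep=v\Big(1+\frac R{Cv^n}\Big)^{1/n}=v+\sum_{j\geq1} v_j\ep^j~,$$
whose coefficients are rational in $Y$. Then $s+R=s_\infty+Cv_\ep^n$. Since $Y=\delta v/(v-1)$, eq.~(\ref{E1}) and the $y$ derivative of eq.~(\ref{form}) give
\be
\frac{\delta v_\ep}{v_\ep-1}\,f'(s+R)=\lambda(s+R)+\mu~,\qquad
f'(s+R)=\frac{[f'(s)+\Delta]s_y+Q_y}{s_y+R_y}~.
\ee
Hence $v_\ep$ is a quotient of two elements of $\mathbb R[[Y,\ep]]$, and its $n$th power lies in this ring. The ring has unique factorization, so $v_\ep$ lies in it as well. In other words, every $v_j$ is regular at $Y=0$. The first nonzero coefficient of $R=C(v_\ep^n-v^n)$ is therefore divisible by $Y^{n-1}$. But it is a constant multiple of $Y$, so $n=2$. Thus
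\be
s=A\Big(\frac1z+\frac\delta{2z^2}\Big)~,\qquad C=\frac A{2\delta}~,\qquad P=z^3~.
\ee
For $\lambda=0$ this is Case II, so let $\lambda\ne0$.

If $\kappa=0$, then $v_1=0$, and $R_3=2Cvv_3$ vanishes at $Y=0$. On the other hand, eq.~(\ref{E3}) makes $\lambda R_3-\Delta_3Y$ a nonzero multiple of $z^2$, which does not vanish there. So this case does not occur.

If $\kappa>0$, then $R_1=2Cvv_1$ gives $v_1=2\delta z$. Hence $R_2=C(2vv_2+v_1^2)$ has the value $2A\delta^3$ at $Y=0$. Next, $f''=\lambda/Y+(\lambda s+\mu)z^3/(AY^3)$ is regular at $z=0$. By eq.~(\ref{E2}), so is $(\lambda R_2-\Delta_2Y)s$. Therefore $\lambda R_2-\Delta_2Y=\lambda a_2z^2$, and $R_2$ has the value $a_2\delta^2$ at $Y=0$. Comparing the two values gives $a_2=2A\delta$. Direct expansion of $s$ gives $a_2=2A(\delta+2y_0)$. Hence $y_0=0$, which is Case III. This completes the proof of the theorem.

\section{Equations Without Superposition}

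Suppose that eq.~(\ref{tw}) has even one solitary wave with property (a). The theorem then restricts the equation in three ways.

First, {\it $M(k)$ extends from $k>0$ to a meromorphic function in the whole plane.} Indeed, $s'$ and $g'$ are rational functions of $e^{\kappa x}$ or of $x$. By residues, $\hat g/\hat s$ is a quotient of exponential polynomials for $k>0$. Whitham's dispersion $\sqrt{\tanh k/k}$ and the fractional dispersion $|k|^\alpha$ with noninteger $\alpha$ are thus excluded for every analytic nonlinearity.

Second, {\it if $f$ is a polynomial, then its degree is at most three, and}
\be\label{poly}
M=\alpha_0+\alpha_1k^2+\alpha_2H(k)~,\qquad H(k)=k\coth hk~,\quad k^4~,\quad\mbox{or}\quad|k|~.
\ee
To see this, note that eq.~(\ref{II}) allows only quadratic polynomials, which belong to Case I, and that $f$ in eq.~(\ref{III}) is not a polynomial. We are therefore in Case I, where eq.~(\ref{I}) bounds the degree. There are four possibilities for the profile.
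\begin{itemize}
\item For $\kappa>0$ and $|y_0|<1$, eq.~(\ref{table}) applies directly.
\item For $\kappa>0$ and $y_0<-1$, it applies with imaginary $h$. The term $k\coth hk$ then has real poles and must be absent, so $f$ is cubic.
\item For $\kappa>0$ and $y_0=-1$, the terms $u^2$ and $u^3$ give multiples of $k^2+\kappa^2$ and $(k^2+\kappa^2)(k^2+4\kappa^2)$.
\item For $\kappa=0$ and $y_0=-h^2$, they give multiples of $1+h|k|$ and $3+3h|k|+h^2k^2$.
\end{itemize}
In particular, {\it for quadratic $f$ the only equations are KdV, ILW and BO.}

Third, {\it if $L$ is a differential operator, then $f$ is a polynomial.} For $g'=Ls'+c_0s'$ is then singular only where $s'$ is, and has poles of higher order. So $f'(s)=g'/s'$ is infinite at each pole of $s'$. In Case II this forces $P=Y^3$, which is Case I. The symbol (\ref{exIII}) is not a polynomial, since $\Lambda$ is not rational and cancels only if $\lambda=\mu=0$. In Case I the function $g$ cannot have a logarithmic branch point, so $f'$ in eq.~(\ref{I}) has no pole. By eq.~(\ref{poly}), the only differential equations left are KdV and the third and fifth order equations with cubic $f$.

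In this article we have found all equations of the form (\ref{tw}) whose long periodic waves can be superposed, and have shown that two-point superposition already forces the solutions (\ref{sol}). The converse part of the theorem concerns families that tend to an even solitary wave with the tail (\ref{tail}). It does not classify alternating sums, sums of kinks, or superpositions in which the amplitude is rescaled. It would be interesting to extend the expansion of Sec.~5 to those cases.

\begin{thebibliography}{99}
\bibitem{ks} A. Khare and U. Sukhatme, Phys. Rev. Lett. {\bf 88} (2002) 244101; J. Math. Phys. {\bf 43} (2002) 3798.
\bibitem{cks} F. Cooper, A. Khare and U. Sukhatme, J. Phys. A {\bf 35} (2002) 10085.
\bibitem{rks} W. Reinhardt, A. Khare and U. Sukhatme, arXiv:math-ph/0212069; M. Jaworski and M. Lakshmanan, Phys. Rev. Lett. {\bf 90} (2003) 239401.
\bibitem{ssn} H. W. Sch\"urmann, V. S. Serov and J. Nickel, arXiv:nlin/0508015.
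\bibitem{sax} A. Khare and A. Saxena, arXiv:1403.5360.
\bibitem{toda} M. Toda, Prog. Theor. Phys. Suppl. {\bf 45} (1970) 174.
\bibitem{whit} A. A. Zaitsev, Dokl. Akad. Nauk SSSR {\bf 272} (1983) 583; G. B. Whitham, IMA J. Appl. Math. {\bf 32} (1984) 353; J. P. Boyd, SIAM J. Appl. Math. {\bf 44} (1984) 952.
\bibitem{miloh} T. Miloh and M. P. Tulin, J. Phys. A {\bf 22} (1989) 921; T. Miloh, J. Fluid Mech. {\bf 211} (1990) 617; A. Parker, J. Phys. A {\bf 25} (1992) 2005.
\bibitem{asb} J. Angulo, M. Scialom and C. Banquet, arXiv:0904.4623.
\bibitem{st} J. Shiraishi and Y. Tutiya, arXiv:0904.2644.
\bibitem{acn} G. D. Almeida, F. Crist\'ofani and F. Natali, arXiv:1904.01512.
\end{thebibliography}

\end{document}
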